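\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\U}{\hat{\mathcal U}}
\newcommand{\Ham}{\hat{\mathcal H}}
\begin{document}

\title{Frozen Number Fluctuations and the Limits of Adiabatic Lattice Loading in a Bose-Bose Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how closely a Bose gas of one or two species can approach a Mott insulator when an optical lattice is ramped up in a finite time. The full many-body dynamics is treated by rigorous inequalities, for arbitrary ramp profiles in $d$ dimensions. If the initial condensate has a momentum distribution bounded by $|\vec k|^{-\sigma}$ and the on-site occupation is bounded, every ramp leaves a defect density of at least $c\,\Theta^{-(d+\sigma)/2}$, where $\Theta$ is the time integral of the hopping amplitude. For $\sigma=0$, which covers Gutzwiller initial states, we show that the exponent is optimal among local number-conserving protocols. The bound excludes the exponential convergence allowed by mean-field theory and, for $d\ge2$ and $\sigma\le1$, the optimal Kibble-Zurek law $\Theta^{-d}$. A weaker power law holds without a bound on the occupation.
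\end{abstract}
\maketitle

\section{Introduction}

Optical lattices make it possible to carry a Bose gas from the superfluid (SF) to the Mott-insulating (MI) phase by changing one parameter, the lattice depth \cite{fisher,greiner}. With two bosonic species \cite{catani}, the insulator is a starting point for quantum magnetism and for the production of molecules. These applications need a state with few defects, and that state has to be prepared by a ramp of finite duration.

Wernsdorfer, Snoek and Hofstetter \cite{wsh} asked how slow such a ramp must be. They integrated the Gutzwiller equations for a trapped two-dimensional mixture, using linear and exponential profiles, and found that ramps of experimental duration are often not adiabatic. Fast ramps end in a ``frozen'' phase, in which the on-site number distribution stays broad although global coherence is lost. Their calculation leaves open whether this freezing survives beyond mean-field theory, and whether a better profile can avoid it.

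Frozen phonon fluctuations have been computed within semiclassical and Bogoliubov approximations \cite{isella,schutzhold}. Other studies have addressed mass redistribution in the trap \cite{natu,dolfi} and defect production for specific profiles \cite{pekker,gardas}. Two approaches suggest that a well-chosen profile does far better than a linear one. Kibble-Zurek scaling predicts that an optimal nonlinear ramp of duration $\tau$ leaves a defect density $(\ln\tau/\tau)^{d/z}$ \cite{sen,barankov}, where $z=1$ at the tip of a Mott lobe. In the infinite-dimensional model, where mean-field theory is exact, a tuned step in the interaction even gives exponential relaxation to the Mott state \cite{sciolla}.

On the rigorous side, Lieb-Robinson bounds \cite{lr} limit how fast long-range correlations can be created \cite{bhv}, and macroscopic particle transport has a maximal speed \cite{fls}. Trade-offs between circuit depth and energy density are known for the toric code \cite{tikku}. To our knowledge, no profile-independent bound has been given for the density of defects left by lattice loading.

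Here we derive such a bound. The underlying picture is simple. In a condensate, the atom number in a cube of side $L$ fluctuates by at least about $L^{(d-\sigma)/2}$. If $L$ exceeds the distance over which information travels during the ramp, these fluctuations cannot be removed, and every surplus or missing atom ends up as a defect. A similar count of initial fluctuations is used in the classical theory of two-species annihilation \cite{toussaint}. To turn the picture into a proof we need an inequality for the whole number distribution, since the variance controlled by the usual uncertainty relation \cite{pitaevskii} could come from rare events. We also need to show that this inequality survives the ramp.

Section~\ref{sec:model} defines the model and the observables. Section~\ref{sec:bounded} derives the bound for bounded on-site occupation and shows when it is attained. Section~\ref{sec:unbounded} removes the restriction on the occupation, and Sec.~\ref{sec:conclusion} discusses consequences and limitations.

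\section{Model}
\label{sec:model}

We consider two species $\alpha=a,b$ on a finite $d$-dimensional cubic lattice $\Lambda$, open or periodic, with Hamiltonian
\begin{eqnarray}
\Ham(t)&=&-\sum_{\alpha,\av{ij}}J_\alpha(\hat b^\dagger_{i\alpha}\hat b_{j\alpha}+h.c.)+\sum_i\hat v_i ,\label{eq:BH}\\
\hat v_i&=&\sum_\alpha\Big[\frac{U_\alpha}{2}\hat n_{i\alpha}(\hat n_{i\alpha}-1)+(V^{trap}_{i\alpha}-\mu_\alpha)\hat n_{i\alpha}\Big]\nonumber\\
&&+\,U_{ab}\hat n_{ia}\hat n_{ib}.\nonumber
\end{eqnarray}
All parameters may depend on position and, piecewise continuously, on time $0\le t\le\tau$. The traps of the two species may be displaced, as in Ref.~\cite{wsh}, and species $b$ may be absent. With $J(t)$ the largest hopping amplitude in absolute value, the ramp enters our bounds only through
\begin{equation}
\Theta=\frac1\hbar\int_0^\tau J(t)\,dt .
\end{equation}
We follow species $a$ and write $\hat b_i=\hat b_{ia}$, $\hat n_i=\hat n_{ia}$ and $\hat N_S=\sum_{i\in S}\hat n_i$. The initial state $\hat\rho$ is an arbitrary density matrix, so nonzero temperatures are included. Distances are measured in the maximum norm. The symbols $c,c_1,\dots$ denote positive constants that depend on neither the ramp nor the lattice size.

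\subsection{Occupation cutoff}

Until Sec.~\ref{sec:unbounded} each site holds at most $M$ atoms in total, for an arbitrary fixed $M\ge1$. This describes hard-core bosons and gases with a three-body constraint \cite{daley}, and a cutoff of this kind is used in numerical work. The operators are projected onto the allowed states. The commutator $[\hat b_i,\hat b_i^\dagger]$ then equals $1$ below the cutoff and $-\hat n_i$ at the cutoff, so that
\begin{equation}
[\hat b_i,\hat b_i^\dagger]\le1,\qquad \big|[\hat b_i,\hat b_i^\dagger]\big|\le1+\hat n_i .
\label{eq:comm}
\end{equation}

\subsection{Dynamics}

Our proofs apply to the wider class
\begin{equation}
\Ham(t)=\sum_Z\hat h_Z(t)+\sum_i\hat v_i(t),
\label{eq:class}
\end{equation}
where each $Z$ is a connected set of at most $q$ sites and every term conserves both particle numbers. We define
\begin{equation}
g(t)=\max_i\sum_{Z\ni i}\|\hat h_Z(t)\|,\qquad G=\frac1\hbar\int_0^\tau g\,dt .
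\end{equation}
For Eq.~(\ref{eq:BH}) we have $q=2$. A bond term has norm at most $2MJ$, so $G\le4dM\Theta$, whatever the interactions and traps.

Let $\U$ be the evolution operator of the ramp. For a set of sites $S$, let $\U'$ be the evolution generated by only those terms that lie entirely within distance $r$ of $S$. Every operator $\hat O$ supported on $S$ obeys the Lieb-Robinson estimate
\begin{equation}
\|\U\hat O\U^\dagger-\U'\hat O\U'^\dagger\|\le|S|\,e^{2eqG-r/q}\,\|\hat O\| .
\label{eq:LR}
\end{equation}
This standard result \cite{lr,nsy} is derived with these constants in Appendix~\ref{app:LR}.

\subsection{Defects and visibility}

The target of the ramp is a Fock state with integer occupations $m_i$. It may be uniform, staggered, or the shell structure of a trapped gas. The final defect density is
\begin{equation}
\varepsilon=\frac1{|\Lambda|}\sum_i\av{|\hat n_i-m_i|}_\tau .
\end{equation}

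To describe the initial coherence, we take two cubes $X,Y\subset\Lambda$ of side $L$ that are more than $3L$ apart. We define
\begin{equation}
\hat A=\sum_{i\in X}u_i\hat b_i,\quad \hat B=\sum_{i\in Y}w_i\hat b_i,\quad \hat C=\hat A-\hat B,
\end{equation}
with any complex weights obeying $|u_i|,|w_i|\le L^{-d}$. Let $\gamma$ and $\lambda$ be positive numbers such that initially
\begin{equation}
\av{\hat B^\dagger\hat B}\ge\gamma,\qquad \av{(1+\hat N_Y/L^d)^2}\le\lambda^2,
\label{eq:moments}
\end{equation}
and put
\begin{equation}
f=\gamma/\lambda,\qquad \delta^2=\av{\hat C^\dagger\hat C}+3L^{-d}.
\end{equation}
Since $\hat B^\dagger\hat B\le\hat N_Y/L^d$, we have $f\le1\le\lambda$.

The ratio $f$ plays the role of a condensate fraction. The quantity $\delta$ is set by the visibility of the fringes formed by the two cubes,
\begin{equation}
\mathcal V=\frac{2|\av{\hat A^\dagger\hat B}|}{\av{\hat A^\dagger\hat A+\hat B^\dagger\hat B}} .
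\end{equation}
Indeed, for the best choice of the overall phase of $\hat A$ one has $\av{\hat C^\dagger\hat C}=(1-\mathcal V)\av{\hat A^\dagger\hat A+\hat B^\dagger\hat B}$. Finally, $\Omega$ denotes the set of at most $(3L)^d$ sites within distance $L$ of $X$.

\section{Results for bounded occupation}
\label{sec:bounded}

\subsection{Number distribution}

We first relate the visibility before the ramp to the number distribution after it.

\textit{Result 1.} Suppose that $\delta\le f/24$ and
\begin{equation}
L\ge2eq^2G+q\ln(8M^2L^{2d}).
\label{eq:cone}
\end{equation}
Then at the end of the ramp, for every integer $m$,
\begin{equation}
\mathrm{Prob}\Big(|\hat N_\Omega-m|\ge\Big\lfloor\frac{f}{24\delta}\Big\rfloor\Big)\ge\frac{f^2}{36},
\label{eq:prob}
\end{equation}
and for every target pattern
\begin{equation}
\sum_{i\in\Omega}\av{|\hat n_i-m_i|}_\tau\ge\frac{f^3}{1728\,\delta}.
\label{eq:local}
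\end{equation}

Thus a better initial visibility forces more defects. The proof has a static step and a dynamic step.

\subsubsection{Static inequality}

Consider any state satisfying Eq.~(\ref{eq:moments}), and let $\delta_0^2=\av{\hat C^\dagger\hat C}+2L^{-d}$. We claim that for all integers $m$ and $K\ge1$, the probability $p$ that $|\hat N_\Omega-m|\ge K$ obeys
\begin{equation}
\sqrt p\ge f-(3K+1)\delta_0 .
\label{eq:static}
\end{equation}

The operator $\hat B^\dagger\hat B$ commutes with $\hat N_Y$ and is bounded by $\hat N_Y/L^d$. Together with Eq.~(\ref{eq:comm}) this gives
\begin{eqnarray}
&&\av{\hat B^\dagger\hat B}\le\lambda,\quad\av{\hat B\hat B^\dagger}\le\lambda,\quad\av{(\hat B^\dagger\hat B)^2}\le\lambda^2,\nonumber\\
&&\av{[\hat B,\hat B^\dagger]^2}\le\lambda^2L^{-2d},\quad\av{\hat C\hat C^\dagger}\le\delta_0^2 .
\label{eq:list}
\end{eqnarray}

Let $\hat F$ be $\hat N_\Omega-m$ clipped to the interval $[-K,K]$, and let $\hat\chi$ project onto $-K\le\hat N_\Omega-m<K$. Both commute with $\hat B$ and $\hat B^\dagger$. Since $\hat A$ lowers $\hat N_\Omega$ by one, $[\hat A,\hat F]=\hat\chi\hat A$. Hence
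\[
\hat B^\dagger\hat\chi\hat A=[\hat B^\dagger\hat A,\hat F]=[\hat B^\dagger\hat C,\hat F].
\]
We insert $\hat A=\hat B+\hat C$ on the left and use $\hat B^\dagger\hat C=\hat C\hat B^\dagger+[\hat B,\hat B^\dagger]$ on the right. The result is
\begin{equation}
\hat B^\dagger\hat\chi\hat B=\hat C\hat F\hat B^\dagger+[\hat B,\hat B^\dagger]\hat F-\hat B^\dagger\hat F\hat C-\hat B^\dagger\hat\chi\hat C .
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~(\ref{eq:list}), the four expectation values on the right are bounded in modulus by
\[
K\sqrt\lambda\,\delta_0,\quad K\lambda L^{-d},\quad K\sqrt\lambda\,\delta_0,\quad\sqrt\lambda\,\delta_0 .
\]
Their sum is at most $(3K+1)\lambda\delta_0$, because $\lambda\ge1$ and $L^{-d}\le\delta_0$. On the left,
\[
\av{\hat B^\dagger\hat\chi\hat B}=\av{\hat B^\dagger\hat B}-\av{(1-\hat\chi)\hat B^\dagger\hat B}\ge\gamma-\lambda\sqrt p .
\]
Dividing by $\lambda$ proves Eq.~(\ref{eq:static}).

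\subsubsection{Undoing the ramp locally}

The final state may have no visibility at all, so Eq.~(\ref{eq:static}) cannot be applied to it directly. Instead we take $\U'$ from Eq.~(\ref{eq:LR}) with $S=X\cup Y$ and $r=L$, and consider the auxiliary state
\begin{equation}
\hat\rho'=\U'^\dagger\,\U\hat\rho\,\U^\dagger\,\U' .
\end{equation}
In this state the ramp has been reversed separately around $X$ and around $Y$.

The two neighborhoods are more than $L\ge q$ apart, so no term acts on both. Therefore $\U'$ commutes with $\hat N_\Omega$, and $\hat N_\Omega$ has exactly the same distribution in $\hat\rho'$ as in the true final state.

On the other hand, the reversal restores the coherence. By Eqs.~(\ref{eq:LR}) and (\ref{eq:cone}), any $\hat O$ supported on $X\cup Y$ satisfies
\begin{equation}
|\mathrm{Tr}\,(\hat\rho'-\hat\rho)\hat O|\le\frac{\|\hat O\|}{4M^2L^d}.
\label{eq:echo}
\end{equation}
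The operators $\hat B^\dagger\hat B$, $\hat C^\dagger\hat C$ and $(1+\hat N_Y/L^d)^2$ have norm at most $4M^2$. Their expectation values thus change by at most $L^{-d}$, and $L^{-d}\le\delta^2/3\le\gamma/2$. So $\hat\rho'$ satisfies Eq.~(\ref{eq:moments}) with $\gamma/2$ and $\sqrt2\lambda$ in place of $\gamma$ and $\lambda$, and it has $\delta_0\le\delta$.

With $K=\lfloor f/(24\delta)\rfloor\ge1$, Eq.~(\ref{eq:static}) now gives
\[
\sqrt p\ge f/3-4K\delta\ge f/6,
\]
which is Eq.~(\ref{eq:prob}). For $m=\sum_{i\in\Omega}m_i$, the sum in Eq.~(\ref{eq:local}) is at least $\av{|\hat N_\Omega-m|}_\tau\ge Kp$. Since $K\ge f/(48\delta)$, Result~1 follows.

\subsection{Defect density}

\subsubsection{Real space}

The initial states of Ref.~\cite{wsh} are products over sites, at zero or nonzero temperature. Take any such state, and suppose that the order parameter obeys $|\av{\hat b_i}|\ge\psi_0>0$ on $X\cup Y$. We choose all weights $u_i,w_i$ equal to $\psi_0/(L^d\av{\hat b_i})$. Then $\av{\hat A}=\av{\hat B}=\psi_0$, and only on-site fluctuations contribute to $\av{\hat C^\dagger\hat C}$. We may take
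\[
\gamma=\psi_0^2,\qquad\lambda=1+M,\qquad\delta^2\le(2M+3)L^{-d}.
\]
For $L\ge c_1(1+G)$, Result~1 shows that the exact evolution leaves at least $cL^{d/2}$ defects in $\Omega$. This holds in any part of the trap where the two cubes fit into the superfluid region. Frozen number fluctuations are therefore not an artifact of the Gutzwiller dynamics.

\subsubsection{Momentum space}

We now take periodic boundary conditions and an initial state, possibly correlated, with a translation-invariant one-body density matrix. Let $n(\vec k)$ be the occupation of the normalized plane wave $\vec k$. The Hamiltonian need not be translation invariant.

\textit{Result 2.} Suppose that initially $n(\vec0)\ge n_0|\Lambda|$ with $n_0>0$, and $\av{(1+\hat n_i)^2}\le\lambda^2$ on every site. Let the side of the lattice exceed $c_2(1+G)$. Then, for every ramp and every target pattern,
\begin{equation}
\varepsilon\ge c\,(1+G)^{-d}.
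\label{eq:any}
\end{equation}
If in addition $n(\vec k)\le\kappa|\vec k|^{-\sigma}$ for all $\vec k\ne\vec0$, with $0\le\sigma\le2$ and $\sigma<d$, then
\begin{equation}
\varepsilon\ge c\,(1+G)^{-(d+\sigma)/2}.
\label{eq:main}
\end{equation}
The constants depend only on $d,q,M,n_0,\lambda,\kappa,\sigma$.

To prove this, we choose uniform weights $L^{-d}$ and let $Y$ be $X$ shifted by $4L$ along the first axis. With $\tilde w(\vec k)=L^{-d}\sum_{j\in X}e^{i\vec k\cdot\vec r_j}$,
\begin{equation}
\av{\hat C^\dagger\hat C}=\frac1{|\Lambda|}\sum_{\vec k}n(\vec k)\,|\tilde w(\vec k)|^2\,|1-e^{4iLk_1}|^2 .
\label{eq:Ck}
\end{equation}
The same formula without the last factor gives $\av{\hat B^\dagger\hat B}\ge n_0$, so we take $f=n_0/\lambda$. Whenever Result~1 applies, averaging Eq.~(\ref{eq:local}) over all positions of $X$ yields
\begin{equation}
\varepsilon\ge\frac{f^3}{1728\,(3L)^d\,\delta}.
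\label{eq:avg}
\end{equation}

The condensate does not contribute to Eq.~(\ref{eq:Ck}). For the other momenta we use $|1-e^{4iLk_1}|^2\le4(2L|\vec k|)^\sigma$ and $|\Lambda|^{-1}\sum_{\vec k}|\tilde w|^2=L^{-d}$. This gives $\delta^2\le(16\kappa+3)L^{\sigma-d}$. Both conditions of Result~1 hold for $L=\lceil c_1(1+G)\rceil$ with $c_1$ large, and Eq.~(\ref{eq:main}) follows.

Without a bound on $n(\vec k)$, we put $x=L|k_1|$ and note that
\[
|\tilde w|^2\,|1-e^{4iLk_1}|^2\le\min(16x^2,\,4\pi^2/x^2).
\]
Summed over the scales $L=2^jL_0$, the right side is at most $107$. The sum of $\av{\hat C^\dagger\hat C}$ over these scales is therefore at most $107\lambda$. Among the first $\lceil107\cdot1152\,\lambda/f^2\rceil$ scales, one has $\av{\hat C^\dagger\hat C}\le f^2/1152$. For $L_0=\lceil c_1(1+G)\rceil$ with $c_1$ large, this scale satisfies Eq.~(\ref{eq:cone}) and $\delta\le f/24$. Equation~(\ref{eq:avg}) then gives Eq.~(\ref{eq:any}).

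Homogeneous Gutzwiller states have $\sigma=0$. For an interacting superfluid at zero temperature the expected value is $\sigma=1$ \cite{gavoret}, so that the exponent in Eq.~(\ref{eq:main}) is $3/2$ in two dimensions and $2$ in three.

For hard-core bosons at half filling no assumption is needed. Kennedy, Lieb and Shastry \cite{kls} proved that on large even periodic lattices with $d\ge2$, the ground state of the hopping term has $n(\vec0)\ge n_0|\Lambda|$ and $n(\vec k)\le\kappa/|\vec k|$. A strong staggered potential makes this system a Mott insulator \cite{alssy}. Every ramp from the ground state toward that insulator thus leaves $\varepsilon\ge c(1+\Theta)^{-(d+1)/2}$.

\subsection{Adiabaticity}

\subsubsection{Effect of the ramp-up time and profile}

For bounded hopping, $G\le c\tau$. Equation~(\ref{eq:main}) then shows that no profile reaches a small defect density $\varepsilon$ in a time shorter than
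\begin{equation}
\tau_{\min}=c\,\varepsilon^{-2/(d+\sigma)} .
\end{equation}
In particular, the exponential relaxation found for $M=2$ in infinite dimensions \cite{sciolla} cannot persist on a lattice of finite dimension, where a product condensate obeys $\varepsilon\ge c\tau^{-d/2}$.

For a ramp that crosses the transition as $|t|^r$, the Kibble-Zurek exponent with $z=1$ is $dr\nu/(1+r\nu)$, where $\nu$ is the correlation-length exponent \cite{sen,barankov}. It exceeds $(d+1)/2$ when $r\nu>(d+1)/(d-1)$, which means $r>4$ in three dimensions. For $\sigma=1$, this scaling therefore cannot describe the total defect density of such ramps, and the optimum $(\ln\tau/\tau)^d$ is out of reach for $d\ge2$. Reference~\cite{barankov} notes that its analysis needs modification when a phase is gapless. Here the modification must change the exponent.

The clock may also be started at any instant at which the hypotheses on the state still hold. Only the part of $\Theta$ accumulated after that instant enters the bound. The exponential profile of Ref.~\cite{wsh}, with final depth $s$, passes the depth $s'$ at the rate $2.5[s'+s/(e^{2.5}-1)]/\tau$. This exceeds the linear rate $s/\tau$ for all $s'>0.32s$, so less of $\Theta$ remains. This agrees with the ranking of the two profiles in Ref.~\cite{wsh}, although a lower bound alone does not prove that ranking.

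\subsubsection{Effect of the final lattice depth}

If the ramp stops at nonzero hopping, even the ground state contains virtual defects. The appropriate measure of non-adiabaticity is then the excess energy.

\textit{Result 3.} Let the final Hamiltonian $\Ham_f$ be of the form (\ref{eq:BH}). Suppose that its on-site terms are uniformly bounded, and that each has a nondegenerate lowest level with a gap of at least $\Delta>0$. There is a $J_0>0$, independent of the lattice size, such that for final hopping below $J_0$ the bounds of Result~2 also hold for
\[
\frac{\av{\Ham_f}_\tau-E_0}{|\Lambda|\,\Delta},
\]
where $E_0$ is the ground-state energy of $\Ham_f$. The constants now also depend on the final on-site terms.

The chemical potentials drop out of this difference when the gas has the mean particle numbers of the insulator. The proof uses two published facts, which hold uniformly on large periodic lattices.

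(i) Add to such on-site terms a sum of terms supported on balls, with norms that decay faster than any power of the radius. If the overall strength is small enough, the ground state stays unique and the gap stays above $\Delta/2$ \cite{mz}.

(ii) Along the resulting gapped path, the Fock ground state $|m\rangle$ is mapped to the ground state $\hat W|m\rangle$ of $\Ham_f$ by a unitary $\hat W$. Its generator is a sum of terms with the same type of decay, and these share the on-site symmetries of the path \cite{bmns}. Consequently $\hat W$ and $\hat W^\dagger$ obey Eq.~(\ref{eq:LR}), with the exponential replaced by a function of $r$ that decays faster than any power \cite{nsy}.

Let $\hat D=\sum_i|\hat n_i-m_i|$. By (ii), $\hat W\hat D\hat W^\dagger$ is a perturbation of the type allowed in (i). Hence, for small $J_0$ and $\theta_0$, the operator $\Ham_f-\theta\hat W\hat D\hat W^\dagger$ has a unique ground state and a gap above $\Delta/2$ for all $0\le\theta\le\theta_0$. The vector $\hat W|m\rangle$ is an eigenvector with eigenvalue $E_0$ for every $\theta$. It is the ground state at $\theta=0$, so by continuity it remains the ground state. Thus
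\begin{equation}
\Ham_f-E_0\ge\theta_0\,\hat W\hat D\hat W^\dagger ,
\end{equation}
a relative bound similar to those in Ref.~\cite{mz}.

It remains to bound $\av{\hat D}$ after the evolution $\hat W^\dagger\U$. We localize $\U$ to within $L/2$ of $X\cup Y$, and then $\hat W^\dagger$ to within a further $L/2$. The product of the localized unitaries commutes with $\hat N_\Omega$, and it satisfies Eq.~(\ref{eq:echo}) for $L\ge c_1(1+G)$ with $c_1$ large. These are the only properties of the evolution used in Results~1 and 2, so Result~3 follows.

\subsubsection{Effect of the second species}

The lower bounds hold for any state of species $b$. We now show that, given full local control, this species can be used to attain the exponent $d/2$.

\textit{Result 4.} Let species $a$ start in the product state with positive amplitudes and probabilities $p_0,\,1-2p_0,\,p_0$ for $n=0,1,2$. Let species $b$ start in a Fock state with one atom on every second site. For every large even $L$ that divides the side of the lattice, there is a Hamiltonian (\ref{eq:class}) with $q=4$ and $M=3$ for which, relative to unit filling,
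\begin{equation}
G\le L(\ln L)^{c},\qquad\varepsilon\le L^{-d/2}(\ln L)^{c}.
\end{equation}

This state has $\sigma=0$. Combined with Eq.~(\ref{eq:main}), Result~4 shows that its smallest achievable defect density is $G^{-d/2}$, up to powers of $\ln G$.

The construction rests on the symmetrization circuit of Liu, Childs and Gottesman (Result~2 of Ref.~\cite{lcg}). For a sorted list $l$ of length $n$, let $|\mathrm{Sym}\,l\rangle$ be the normalized equal superposition of its distinct rearrangements. Their circuit maps $|l\rangle$ to $|\mathrm{Sym}\,l\rangle$ exactly and coherently for all $l$. It has depth $(\ln n)^{O(1)}$ and uses $O(n\ln n)$ work qubits.

We treat all cubes of side $L$ in parallel. A pair of sites sharing one $b$ atom encodes a qubit, and gates on these qubits conserve particle number. We split the $a$ modes of a cube into $(\ln L)^{O(1)}$ groups, small enough that the steps below need at most $L^d/4$ qubits. The groups are processed one after another. A group of $n$ modes starts in $\sum_x\beta_x|x\rangle$, where the amplitude $\beta_x$ depends only on the sorted version $l(x)$ of the occupation list $x$.

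First we copy $x$ into qubits. Next we sort the $a$ modes by a sorting network of depth $O(\ln^2n)$ \cite{batcher}, recording each comparison in a qubit. This record is a function of $x$, so we can erase it by computing it a second time from the copy and then reversing that computation. The state is now
\[
\sum_x\beta_x|l(x)\rangle_a|x\rangle=\sum_l\beta'_l\,|l\rangle_a|\mathrm{Sym}\,l\rangle .
\]
The inverse symmetrization circuit turns the second factor into $|l\rangle$, which we erase using the first. The $b$ atoms are back in their initial state, and the $a$ modes are sorted.

The numbers $t_0$ and $t_2$ of empty and doubly occupied modes are binomial, with mean $p_0n$ and variance at most $n/4$. Put $h=\lfloor p_0n\rfloor$. For each $j\le h$ we apply $|0,2\rangle\leftrightarrow|1,1\rangle$ to modes $j$ and $n+1-j$. If $t_0=t_2=h$, this produces unit filling. In general the list differs from that case in at most $|t_0-h|+|t_2-h|$ places, and each of these causes at most two defects. The mean number of defects in the group is thus at most $2\sqrt n+4$. Summing over the groups gives the bound on $\varepsilon$.

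Altogether there are $(\ln L)^{O(1)}$ layers of gates. Each gate acts on at most two $a$ modes and four $b$ modes, and fits on four consecutive sites of a path through the cube. Any permutation of the modes of one species can be carried out by $O(L)$ rounds of nearest-neighbor swaps \cite{alon}. We use this to bring the modes together before each layer and to return them afterwards. Each gate or swap can be written as $e^{-i\hat h}$, with $\hat h$ number conserving and $\|\hat h\|\le\pi$, so each round adds at most $\pi$ to $G$. This proves Result~4.

\section{Results for unbounded occupation}
\label{sec:unbounded}

We now return to Eq.~(\ref{eq:BH}) without a cutoff, and write $\hat n_i^{\rm tot}=\hat n_{ia}+\hat n_{ib}$.

\textit{Result 5.} Suppose that for some $\xi\ge1$
\begin{equation}
\av{e^{\hat n_i^{\rm tot}/\xi}}_t\le c_0\quad\mbox{for all $i$ and $0\le t\le\tau$}.
\label{eq:tail}
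\end{equation}
Then Result~2 holds with $1+G$ replaced by
\[
\ell=\xi(2+\Theta)\ln[\xi(2+\Theta)],
\]
with constants that depend on $c_0$ but not on $\xi$. If only the initial state is known to satisfy $\av{e^{\zeta\hat n_i^{\rm tot}}}\le c_0$ on every site, for some $0<\zeta\le1$, then Eq.~(\ref{eq:tail}) holds with $\xi=c(1+\Theta)^d$.

Thus Eq.~(\ref{eq:main}) changes only by a logarithm as long as the occupations keep exponential tails of fixed width. With no assumption on the evolving state,
\begin{equation}
\varepsilon\ge c\,\big[(2+\Theta)^{d+1}\ln(2+\Theta)\big]^{-(d+\sigma)/2}.
\label{eq:uncond}
\end{equation}
This covers, for example, the ideal condensate with fixed particle number, for which $\sigma=0$.

The estimate of $\xi$ is given in Appendix~\ref{app:occ}. For the first statement we truncate the occupations, as is usual in bosonic light-cone estimates \cite{kvs,lemm}. Let $L\ge c_3\ell$ and $M=\lceil c_4\xi\ln L\rceil$. Let $\hat P$ impose the cutoff $M$ on the set $\Gamma$ of sites within distance $L+1$ of $X\cup Y$. After purifying the initial state we may work with a vector $\psi(t)$, and Eq.~(\ref{eq:tail}) gives
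\[
\|(1-\hat P)\psi(t)\|^2\le c_0|\Gamma|e^{-M/\xi}.
\]

The vector $\hat P\psi$ evolves under $\hat P\Ham\hat P$, up to the source term $\hat P\Ham(1-\hat P)\psi$. Only hops out of a site $i\in\Gamma$ with $\hat n_i^{\rm tot}>M$ contribute to this term. For integers $n>M$ and $n'\ge0$,
\[
n(n'+1)\le8\xi^2e^{(n+n')/2\xi}e^{-M/4\xi}.
\]
By the Cauchy-Schwarz inequality and Eq.~(\ref{eq:tail}), each such hop has norm at most $J\xi\sqrt{8c_0}\,e^{-M/8\xi}$. The true final vector therefore differs from the truncated evolution of $\hat P\psi(0)$ by at most
\begin{equation}
c\,|\Gamma|\,\xi\,(1+\Theta)\,e^{-M/8\xi}\le L^{-2d}.
\label{eq:trunc}
\end{equation}
Here we used $\xi,\Theta\le L$ and $|\Gamma|\le cL^d$, and chose $c_4=24(d+1)$ and $c_3$ large.

The projection hardly changes the initial coherence, since
\[
\|\hat B(1-\hat P)\psi(0)\|^2\le\lambda\|(1-\hat P)\psi(0)\|\le\lambda L^{-2d},
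\]
and likewise for $\hat A$. Because $\delta\ge L^{-d/2}$, the values of $f$ and $\delta$ for the normalized projected state differ from the original ones by factors that tend to $1$ for large $L$.

The proof of Result~1 involves only terms supported in $\Gamma$, so it applies to the truncated evolution with $G\le4dM\Theta$. For large $c_3$, Eq.~(\ref{eq:cone}) holds for every $L\ge c_3\ell$. By Eq.~(\ref{eq:trunc}), the probability in Eq.~(\ref{eq:prob}) carries over to the true final state with an error $O(L^{-2d})$. The proof of Result~2 then goes through with different constants.

\section{Discussion and conclusion}
\label{sec:conclusion}

We have shown that the non-adiabaticity found in Ref.~\cite{wsh} for two profiles within mean-field theory occurs, in a sufficiently large system, in the exact dynamics of every ramp. Its source is the initial coherence together with particle-number conservation. For bounded occupation the defect density is at least of order $\Theta^{-(d+\sigma)/2}$, and the same holds for the excess energy deep in the Mott phase. To beat the bound one has to leave the class (\ref{eq:class}), for instance through particle exchange with a reservoir, long-range couplings, or measurement with feedback.

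The results have several limitations. The constants are far from optimal, so the bounds fix scaling laws and give no useful numbers for a cloud of a few hundred atoms. They also say nothing about the oscillations of the final visibility. The exponent is shown to be optimal only for $\sigma=0$, by a protocol that needs much more control than a lattice ramp. Whether $(d+1)/2$ is optimal for $\sigma=1$ remains open. Finally, the unconditional exponent in Eq.~(\ref{eq:uncond}) is weaker than the one obtained with a cutoff. The sharper bosonic light cones of Refs.~\cite{kvs,elgart} may reduce this difference.

\appendix

\section{Estimation of the light cone}
\label{app:LR}

Let $\Ham'$ be the generator of $\U'$, and set $\hat O(t)=\U'(t)\hat O\U'(t)^\dagger$. Let $\phi_Z(t)$ be the supremum of $\|[\hat Q,\hat O(t)]\|$ over all $\hat Q$ supported on $Z$ with $\|\hat Q\|\le1$.

We evolve $\hat Q$ backward from time $t$ with the part of $\Ham'$ that consists of the on-site terms and the $\hat h_{Z'}$ disjoint from $Z$. This preserves its support and norm. By the Jacobi identity, the commutator of the two evolving operators then changes by a unitary rotation, plus a source from the remaining terms. Hence
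\begin{eqnarray*}
\phi_Z(t)&\le&2\|\hat O\|\,\mathbf 1_{Z\cap S\ne\emptyset}\\
&&+\frac2\hbar\int_0^t dt'\sum_{Z'\cap Z\ne\emptyset}\|\hat h_{Z'}(t')\|\,\phi_{Z'}(t').
\end{eqnarray*}

Differentiating $\U(t)^\dagger\hat O(t)\U(t)$ bounds the left side of Eq.~(\ref{eq:LR}) by
\[
\frac1\hbar\int_0^\tau dt\sum_Z\|\hat h_Z(t)\|\,\phi_Z(t).
\]
The sum runs over the sets $Z$ that meet both the $r$-neighborhood of $S$ and its complement.

Iterating the inequality for $\phi_Z$ produces chains of $n$ overlapping sets that lead from $S$ to a distance greater than $r$. This requires $n>r/q$. Summing over the set that meets $S$ gives at most $|S|g$, and summing over each further set gives at most $qg$. The ordered time integrals give $G^n/n!$. The total is at most
\[
\|\hat O\|\,|S|\sum_{n>r/q}\frac{(2qG)^n}{n!}\le\|\hat O\|\,|S|\,e^{2eqG-r/q}.
\]
No bound is needed on the on-site terms, or on terms that do not meet the $r$-neighborhood of $S$.

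\section{Estimation of the on-site occupation}
\label{app:occ}

We use a moving weight, in the spirit of the particle propagation bounds of Refs.~\cite{fls,lemm}. Fix a site $i_0$ and a time $t_1\le\tau$. Let $\rho_i$ be the graph distance from $i$ to $i_0$, and define
\[
R(t)=\frac{4ed}{\hbar}\int_t^{t_1}J\,dt',\qquad y_i(t)=y\,\varphi(R(t)-\rho_i),
\]
with $\varphi(x)=1/(1+e^{-x})$ and $0<y\le1$. Let $\hat E=\exp(\sum_iy_i\hat n_i^{\rm tot})$.

The on-site terms commute with $\hat E$, and
\[
\hat E^{1/2}\hat b^\dagger_{i\alpha}\hat b_{j\alpha}\hat E^{-1/2}=e^{(y_i-y_j)/2}\,\hat b^\dagger_{i\alpha}\hat b_{j\alpha}.
\]
Bounding the current on each bond by the sum of the two occupations, we obtain
\[
\frac{d\av{\hat E}}{dt}\le\sum_i\Big[\dot y_i+\frac J\hbar\sum_{j\sim i}2\sinh\frac{|y_i-y_j|}2\Big]\av{\hat n_i^{\rm tot}\hat E},
\]
where $j\sim i$ runs over the at most $2d$ neighbors of $i$.

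Since $|\varphi''|\le\varphi'$, neighboring sites have $|y_i-y_j|\le ey\varphi'(R-\rho_i)$. Also $2\sinh(x/2)\le2x$ for $0\le x\le1$. The second term in the bracket is therefore at most $4edJy\varphi'(R-\rho_i)/\hbar=-\dot y_i$. So $\av{\hat E}$ does not increase. The calculation holds in each finite-dimensional sector of fixed particle numbers, and the sectors can then be summed.

At $t=0$ we have $\sum_iy_i\le c_5y(1+\Theta)^d$, with $c_5\ge1$ depending only on $d$. We choose $y=\zeta/[c_5(1+\Theta)^d]$, so that this sum is at most $\zeta$. Convexity of the exponential then gives
\[
\av{\hat E}_0\le\max_i\av{e^{\zeta\hat n_i^{\rm tot}}}_0\le c_0 .
\]
At $t=t_1$ we have $y_{i_0}=y/2$. This proves Eq.~(\ref{eq:tail}) with $\xi=2/y$.

\end{document}
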